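\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Leb}{{\mathscr L}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\div}{{\rm div}\,}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Continuity equations beyond summability in time]{Strong continuity and well-posedness for continuity equations beyond summability in time}
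\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of strongly right continuous solutions of the continuity equation for bounded vector fields which, outside a closed countable set of times, are locally the sum of a field in $L^1_tBV_x$ and a bounded field in $L^{1,\infty}_tW^{1,p}_x$, with $p>1$. The gradient may thus fail to be summable on every time interval. The transported density needs no regularity and may vanish. This extends a theorem of Ambrosio, Crippa, Figalli and Spinolo, in which only the initial time is singular. We find the exact rearrangement invariant condition on the $W^{1,p}$ norm under which strongly continuous solutions are unique, and we show that uniqueness fails for $p=1$ and for every uncountable closed set of exceptional times.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Continuity and transport equations}

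This paper concerns the Cauchy problem
\begin{equation}\label{e:cauchy}
\p_t u+\div(bu)=0,\qquad u(0,\cdot)=\bar u,
\end{equation}
for a bounded vector field $b$ on $[0,+\infty[\times\R^d$. The uniqueness theorems of DiPerna and Lions \cite{DL} and of Ambrosio \cite{Amb} require the Sobolev or $BV$ norm of $b(t,\cdot)$ to be summable in time. So does the theorem of Bianchini and Bonicatto \cite{BB} (see also \cite{ABRV}), where bounds on the divergence are replaced by the existence of a bounded density $\rho$ transported by $b$. Summability is also assumed by De Philippis and Franchi \cite{DPF}, who weaken the regularity in space to a condition of Osgood type. The obstruction is an example of Depauw \cite{Dep}, in which the $BV$ norm is of order $1/t$ and bounded solutions are not unique.

Ambrosio, Crippa, Figalli and Spinolo found that a singularity of this kind is harmless in a smaller class of solutions. Their main result \cite[Theorem 2.7]{ACFS} gives existence and uniqueness of locally bounded solutions which are strongly continuous in time. It assumes that $b$ and $\rho$ are $BV_\loc$ in space-time for $t>0$, and that, up to $t=0$, the density $\rho$ is strongly continuous and locally bounded from above and from below. For divergence free fields singular at the initial time, it was later shown that a unique solution is selected by convolution (Pitcho \cite{Pit1}) and by vanishing diffusivity (Mescolini, Pitcho and Sorella \cite{MPS}). Very recently Pitcho \cite{Pit2} obtained a unique Markovian selection of integral curves for fields singular on a countable set of times.

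The argument of \cite{ACFS} applies the summable theory away from the singular time. Here we show that strong continuity restores well-posedness even when there is no time interval on which that theory is available. For a measurable function $g\geq0$ on a bounded interval $I$, set
\begin{equation}\label{e:K}
\K_I(g):=\liminf_{\Lambda\to+\infty}\frac{1}{\log\Lambda}\int_I\min\{g(t),\Lambda\}\,dt .
\end{equation}
This number is finite whenever $g$ belongs to the weak space $L^{1,\infty}(I)$. Our main result, Theorem~\ref{t:main}, applies if outside a closed countable set $S$ of times we can write, locally,
\begin{equation}\label{e:sum}
b=w+v,\qquad w\in L^1_tBV_x,\qquad v\in L^\infty,\qquad \K_I\big(\|\nabla v(t,\cdot)\|_{L^p}\big)<+\infty
\end{equation}
with $p>1$. The density $\rho\geq0$ only has to be locally bounded at times outside $S$. It may vanish, it need not be $BV$ or strongly continuous, and at the times in $S$ it may be a singular measure. We prove that every datum locally dominated by a multiple of $\rho$ has exactly one solution, dominated in the same way, which is strongly continuous from the right (relative to $\rho$, see Definition~\ref{d:strong}).

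Continuity from the left can fail, because $b$ may mix perfectly in finite time (Remark~\ref{r:left}). It holds when the singularities open towards the future, as in \cite{ACFS}. For instance, the solution is strongly continuous and renormalized if $S\subset\{0\}$ and
\begin{equation}\label{e:layers}
\|\nabla v(t,\cdot)\|_{L^p}\leq\sum_{i\,:\,t_i<t}\frac{c_i}{t-t_i},\qquad c_i>0,\qquad\sum_i c_i\big(1+|\log c_i|\big)<+\infty ,
\end{equation}
where the times $t_i$ are arbitrary and may be dense. The theorem of \cite{ACFS} is contained in the case $v=0$.

\subsection{Optimality and method}

One would like \eqref{e:sum} to be sufficient also with the $BV$ norm in place of the $W^{1,p}$ norm. This is false, and the other two restrictions on the singularities are sharp as well. In every dimension $d\geq2$, Theorem~\ref{t:sharp} provides bounded divergence free fields, with a nontrivial bounded \emph{strongly continuous} solution starting from zero, in each of the following situations:
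\begin{enumerate}
\item[(a)] $b$ is Lipschitz in space away from a prescribed uncountable closed set of times;
\item[(b)] $\|\nabla b(t,\cdot)\|_{L^1}$ belongs to $L^{1,\infty}$;
\item[(c)] $\|\nabla b(t,\cdot)\|_{L^\infty}$ is dominated, up to rearrangement, by a prescribed function $g$ with $\K_I(g)=+\infty$.
\end{enumerate}
For $p>1$, finiteness of \eqref{e:K} is therefore the exact rearrangement invariant criterion for uniqueness of strongly continuous solutions (Corollary~\ref{c:iff}). For $p=1$ the threshold lies between $L^1$ and $L^{1,\infty}$, and we do not locate it.

The positive result rests on an estimate for the mass of the pairs of trajectories which split. Its Sobolev part uses the logarithmic functional and the maximal function bound of Crippa and De Lellis \cite{CDL}. The point is that the resulting bound is superlinear as a function of the time interval, so that splitting can occur only at countably many fixed times. Its $BV$ part uses the anisotropic rescaling of Bouchut \cite{Bou} and Ambrosio \cite{Amb}, and cylinders which move with the flow, an idea due to Bianchini and Bonicatto \cite{BB}. We build the cylinders by measuring their length with the mass they contain, in analogy with the potential used in one space dimension (see \cite{Pan,Gus}). Since the two parts must be estimated together, we do not use the results of \cite{BB}. For $v=0$ and $S=\emptyset$ we only recover what is essentially known from \cite{BB,ABRV}. The role of the set $S$ should be compared with \cite{Pit2}, and weak Lebesgue spaces in time appear in a related way in the work of Cheskidov and Luo \cite{CL} on the energy equality for the Navier--Stokes equations.

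\subsection{Content of the paper}

Section~\ref{s:wp} contains the estimate on trajectories, its consequences for arbitrary bounded solutions, and the main theorem. The counterexamples are built in Section~\ref{s:ex}. Section~\ref{s:chrom} illustrates the theorem on the chromatography system. Two lemmas which need no regularity of $b$ are proved in the Appendix.

\subsection{Main notation and conventions}\label{ss:not}

Throughout, $b$ is a Borel vector field with $|b|\leq L$, and $p\in\,]1,+\infty[$ is fixed. An \emph{integral curve} is a Lipschitz curve with $\dot\gamma(t)=b(t,\gamma(t))$ for a.e.\ $t$. If $\eta$ is a measure on curves, $\gamma(t)_\#\eta$ is its image under evaluation at time $t$. Weak convergence of measures is in duality with $C_c(\R^d)$. For $w\in L^1(I;BV(\Omega;\R^d))$ we denote by $Dw$ the measure $Dw(t,\cdot)\otimes dt$ on $I\times\Omega$.

A \emph{density} is a weakly continuous family $\rho=(\rho_t)_{t\geq0}$ of nonnegative Radon measures on $\R^d$, absolutely continuous for a.e.\ $t$, such that $\p_t\rho+\div(b\rho)=0$. Given $\rho$, a \emph{solution} on an interval $I$ is a Borel function $\theta$, bounded on compact subsets of $I\times\R^d$, such that $u_t:=\theta_t\rho_t$ is weakly continuous on $I$ and $\p_tu+\div(bu)=0$ in the sense of distributions. Here $\theta_t=\theta(t,\cdot)$. Two solutions are identified if they give the same measures $u_t$ for every $t$. Conversely, measures $u_t$ as above, locally dominated by a multiple of $\rho_t$, have a jointly Borel density $\theta$ by Besicovitch differentiation.

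\section{Well-posedness results for continuity equations}\label{s:wp}

We work with a condition slightly more general than \eqref{e:sum}.

\begin{definition}\label{d:norm}
Let $I$ be a compact interval and $\Omega\subset\R^d$ a bounded open set. We denote by $[b]_{I,\Omega}\in[0,+\infty]$ the infimum of the numbers $K>0$ for which there are $w\in L^1(I;BV(\Omega;\R^d))$, $v_n\in L^1(I;W^{1,p}(\Omega;\R^d))$ and positive numbers $\eps_n\to0$ such that
\begin{equation}\label{e:dec}
\|b-w-v_n\|_{L^1(I\times\Omega)}\leq\eps_n,\qquad\int_I\|\nabla v_n(t,\cdot)\|_{L^p(\Omega)}\,dt\leq K|\log\eps_n| .
\end{equation}
\end{definition}

\begin{remark}\label{r:K}
Let $b=w+v$ on $I\times\Omega$, with $w$ as above, $v$ bounded and $\|\nabla v(t,\cdot)\|_{L^p(\Omega)}\leq g(t)$. Then
$$
[b]_{I,\Omega}\leq\K_I(g).
$$
Indeed, suppose that $\int_I\min\{g,\Lambda_n\}\leq K\log\Lambda_n$ with $\Lambda_n\to+\infty$, and take $v_n=v\one_{\{g\leq\Lambda_n\}}$. The set $\{g>\Lambda_n\}$ has measure at most $K\Lambda_n^{-1}\log\Lambda_n$. We can therefore choose for $\eps_n$ a fixed multiple of this quantity, and then $|\log\eps_n|/\log\Lambda_n\to1$.
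\end{remark}

\subsection{A preliminary lemma on the splitting of trajectories}

We say that two curves $\gamma,\tilde\gamma:I\to\R^d$ \emph{split at} $\tau\in I$ if $\gamma(\tau)=\tilde\gamma(\tau)$ but the curves do not coincide on any neighbourhood of $\tau$ in $I$. This covers both branching and merging.

\begin{lemma}\label{l:split}
Assume that $[b]_{I,\Omega}<K$. Then there is a purely atomic measure $\kappa$ on $I$, with $\kappa(I)\leq K^p$, which has the following property. Let $\pi$ be a finite measure on pairs $(\gamma,\tilde\gamma)$ of integral curves on $I$, all contained in a compact set $\Omega_0\subset\Omega$, and such that
$$
\mu_t:=\gamma(t)_\#\pi+\tilde\gamma(t)_\#\pi\leq H\Leb^d\qquad\text{for all $t\in I$.}
$$
Let $\tau$ be a Borel function such that $\pi$-a.e.\ pair splits at $\tau(\gamma,\tilde\gamma)$. Then $\tau_\#\pi\leq C\kappa$, where $C$ depends only on $d$, $p$ and $H$.
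\end{lemma}

\begin{proof}
Take $w$, $v_n$, $\eps_n$ as in \eqref{e:dec}. Along a subsequence, the measures $|\log\eps_n|^{-1}\|\nabla v_n(t,\cdot)\|_{L^p(\Omega)}\,dt$ converge weakly to a measure $\nu$ on $I$ with $\nu(I)\leq K$. Let $\A$ be the set of atoms of $\nu$ and define
$$
\kappa:=\sum_{t\in\A}\nu(\{t\})^p\,\delta_t .
$$
Let $\sigma$ be the image of $\pi$ under the map $(\tau,\gamma(\tau))$, a measure on $I\times\Omega_0$. We have to show that $\sigma(\{t\}\times\Omega_0)\leq C\nu(\{t\})^p$ for every $t$, and that the restriction $\sigma'$ of $\sigma$ to $(I\setminus\A)\times\Omega_0$ vanishes.

Fix $\delta\in\,]0,1[$. Constants denoted by $C$ depend only on $d,p,H$, and those denoted by $C_\delta$ also on $\delta$. We write $x=(x_1,x')$ and $b=(b_1,b')$, and we denote by $B'_r$ the balls of $\R^{d-1}$. If $d=1$, everything involving primed variables is omitted.

{\sc Step 1. A distance adapted to the mass.} Let $\xi:\R\to[0,1]$ be smooth and nondecreasing, with $\xi=0$ on $]-\infty,-1]$ and $\xi=1$ on $[1,+\infty[$. Let $\psi\in C^\infty_c(B_3';[0,1])$ be equal to $1$ on $B_2'$. For $r>0$ set
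$$
m_r(t,x,y):=r^{1-d}\int\Big[\xi\Big(\frac{y_1-z_1}{\delta r}\Big)-\xi\Big(\frac{x_1-z_1}{\delta r}\Big)\Big]\psi\Big(\frac{z'-x'}{r}\Big)\,d\mu_t(z),
$$
$$
\Delta_r:=|m_r|+\delta|x_1-y_1|+|x'-y'|,\qquad\chi_r:=\min\big\{1,(2\Delta_r/r-1)^+\big\}.
$$
The square bracket has constant sign, and its integral in $z_1$ equals $y_1-x_1$. Hence
\begin{equation}\label{e:equiv}
\delta|x-y|\leq\Delta_r\leq C|x-y| .
\end{equation}
We call the scale $r$ \emph{active} at $(t,x,y)$ if $r/2\leq\Delta_r\leq r$. In this case
\begin{equation}\label{e:active}
|x-y|\leq r/\delta,\qquad|x'-y'|\leq r,\qquad|m_r|\leq r .
\end{equation}
By \eqref{e:equiv}, at most $C_\delta$ dyadic scales are active at any given $(t,x,y)$.

{\sc Step 2. Derivative along a pair of curves.} Consider the boxes $P=[-\delta,\delta]\times[-4,4]^{d-1}$ and $Q=[-4/\delta,4/\delta]^d$, and let $r$ be so small that $\Omega_0+rQ\subset\Omega$. For $x\in\Omega_0$ put
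$$
\osc^P_rf(x):=\frac{1}{r\,\Leb^d(P)}\int_P|f(x+rz)-f(x)|\,dz,
$$
and define $\osc^Q_rf$ in the same way. We have $\osc^P_rf\leq C_\delta\osc^Q_rf$. Averaging $|f(x)-f(z)|+|f(z)-f(y)|$ over $z\in B_r(x)$ gives
\begin{equation}\label{e:two}
|f(x)-f(y)|\leq C_\delta\,r\big(\osc_r^Qf(x)+\osc^Q_rf(y)\big)\qquad\text{if $|x-y|\leq r/\delta$.}
\end{equation}

From now on $x=\gamma(t)$, $y=\tilde\gamma(t)$, and a dot denotes the total derivative in $t$. The measure $\mu_t$ is a superposition of integral curves, so we may differentiate $m_r$ under the integral sign. Omitting the time variable and the obvious arguments, for a.e.\ $t$ we get
\begin{align*}
\dot m_r={}&\frac{1}{\delta r^d}\int\xi'\Big(\frac{y_1-z_1}{\delta r}\Big)\,\psi\,\big(b_1(y)-b_1(z)\big)\,d\mu_t(z)\\
&-\frac{1}{\delta r^d}\int\xi'\Big(\frac{x_1-z_1}{\delta r}\Big)\,\psi\,\big(b_1(x)-b_1(z)\big)\,d\mu_t(z)\\
&+\frac1{r^d}\int\Big[\xi\Big(\frac{y_1-z_1}{\delta r}\Big)-\xi\Big(\frac{x_1-z_1}{\delta r}\Big)\Big]\nabla\psi\cdot\big(b'(z)-b'(x)\big)\,d\mu_t(z).
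\end{align*}
Suppose that $r$ is active. By \eqref{e:active}, the three integrands are supported in $y+rP$, $x+rP$ and $x+rQ$ respectively. Thus
\begin{equation}\label{e:mdot}
|\dot m_r|\leq Cr\big(\osc^P_rb_1(x)+\osc^P_rb_1(y)\big)+C_\delta\,r\osc^Q_rb'(x).
\end{equation}
The other two terms of $\Delta_r$ have derivatives bounded by $\delta|b_1(x)-b_1(y)|$ and $|b'(x)-b'(y)|$. We estimate them by \eqref{e:two}, except for the contribution of $w_1$, which needs a constant independent of $\delta$.

Let $\Sigma$ be the closed $\delta r$-neighbourhood of the segment $[x_1,y_1]$ (segments are not oriented). Compare $w_1(x)$ and $w_1(y)$ with the means of $w_1$ over the cylinders $[s-\delta r,s+\delta r]\times B'_r(x')$, for $s=x_1$ and $s=y_1$. These cylinders fill a fixed fraction of $x+rP$ and of $y+rP$, and they are translates of each other in the direction $e_1$. Therefore
\begin{equation}\label{e:w1}
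|w_1(x)-w_1(y)|\leq Cr\big(\osc^P_rw_1(x)+\osc^P_rw_1(y)\big)+Cr^{1-d}|D_1w_1(t,\cdot)|\big(\Sigma\times B'_r(x')\big).
\end{equation}
The square bracket in $m_r$ has modulus $1$ for all $z_1\in\Sigma$ outside a set of length $4\delta r$. Since $|m_r|\leq r$, we obtain $\mu_t(\Sigma\times B'_{2r}(x'))\leq C_0r^d$ with $C_0=C_0(d,H)$. It follows that $\Sigma\times B_r'(x')$ is contained in
$$
T_r(t,x):=\big\{z\in x+rQ:\ |z'-x'|<r,\ \ \mu_t\big([x_1,z_1]\times B'_r(z')\big)\leq C_0r^d\big\}.
$$
Collecting \eqref{e:two}, \eqref{e:mdot} and \eqref{e:w1}, we find that for a.e.\ $t$
\begin{equation}\label{e:chidot}
|\dot\chi_r|\leq F_r(t,x)+F_r(t,y)+C_\delta\one_{\{r\text{ active}\}}\big(\osc^Q_r(b-w)(x)+\osc^Q_r(b-w)(y)\big),
\end{equation}
where
$$
F_r(t,x):=C\osc^P_rw_1(x)+C_\delta\osc^Q_rw'(x)+C\delta r^{-d}|D_1w_1(t,\cdot)|\big(T_r(t,x)\big).
$$

We claim that for every compact set $E\subset I\times\Omega_0$
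\begin{equation}\label{e:F}
\limsup_{r\to0}\int_EF_r\,d\mu_t\,dt\leq\lambda_\delta(E),\qquad\lambda_\delta:=C\delta|D_1w_1|+C_\delta\sum_{(i,j)\neq(1,1)}|D_jw_i| .
\end{equation}
For the first two terms of $F_r$, recall that the integral of $|f(x+h)-f(x)|$ over a compact set is at most the measure $\sum_j|h_j||D_jf|$ of its closed $|h|$-neighbourhood, and note that $|z_1|\leq\delta$ on $P$. For the third term, fix $t$ and $z$. The points $x$ with $z\in T_r(t,x)$ lie in a cylinder with base $B'_r(z')$, whose $\mu_t$-measure is at most $C_0r^d$ on each side of $\{x_1=z_1\}$. By Fubini's theorem, the integral of the third term is at most the measure $2C_0C\delta|D_1w_1|$ of a neighbourhood of $E$, which shrinks to $E$ as $r\to0$. This proves \eqref{e:F}.

{\sc Step 3. Averaging over scales.} Let $J$ be a closed interval, and let $U$ be a relatively open subset of $I\times\Omega_0$ contained in $J\times\Omega_0$. We show that
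\begin{equation}\label{e:key}
\sigma(U)\leq p\,\lambda_\delta(\overline U)+C_\delta\,\nu(J)^p .
\end{equation}
Let $N=N_n$ be the integer part of $\frac14|\log_2\eps_n|$, and set
$$
\Phi_n(t):=\frac1N\sum_{j=N+1}^{2N}\chi_{2^{-j}}\big(t,\gamma(t),\tilde\gamma(t)\big).
$$
Let $\mathcal G$ be the set of pairs with $(\tau,\gamma(\tau))\in U$. For a.e.\ such pair there is a time $t$ with $\gamma(t)\neq\tilde\gamma(t)$ such that both graphs stay in $U$ between $\tau$ and $t$. By \eqref{e:equiv}, $\Phi_n(\tau)=0$, and $\Phi_n(t)=1$ for large $n$. Fatou's lemma yields
$$
\sigma(U)=\pi(\mathcal G)\leq\liminf_{n\to\infty}\int_{\mathcal G}\int_I\one_U(t,\gamma(t))\,\one_U(t,\tilde\gamma(t))\,|\dot\Phi_n(t)|\,dt\,d\pi .
$$
We insert \eqref{e:chidot} and write $b-w=v_n+e_n$. By \eqref{e:F}, the terms $F_r$ contribute at most $\lambda_\delta(\overline U)$ in the limit. The terms containing $e_n$ contribute nothing, because all our scales satisfy $r\geq\sqrt{\eps_n}$, and so
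$$
\|\osc^Q_re_n\|_{L^1(I\times\Omega_0)}\leq2\eps_n/r\leq2\sqrt{\eps_n}.
$$
Finally, $\osc^Q_rv_n\leq C_\delta\mathcal M_n$ a.e., where $\mathcal M_n(t,\cdot)$ is the maximal function of $|\nabla v_n(t,\cdot)|\one_\Omega$. Only $C_\delta$ scales are active at a time. By H\"older's inequality and the maximal theorem, the terms containing $v_n$ are therefore bounded by
$$
\frac{C_\delta}{N}\int_{I\cap J}\int_{\mathcal G}\big(\mathcal M_n(t,\gamma(t))+\mathcal M_n(t,\tilde\gamma(t))\big)\,d\pi\,dt\leq\frac{C_\delta\,\pi(\mathcal G)^{1-1/p}}{|\log\eps_n|}\int_{I\cap J}\|\nabla v_n\|_{L^p(\Omega)}\,dt .
$$
Hence $\sigma(U)\leq\lambda_\delta(\overline U)+C_\delta\nu(J)\sigma(U)^{1-1/p}$, and Young's inequality gives \eqref{e:key}.

{\sc Step 4. Subdivision in time.} Take $\delta=1/2$ and let $U$ shrink to $\{t\}\times\Omega_0$. Since $\lambda_\delta$ does not charge time slices, \eqref{e:key} gives $\sigma(\{t\}\times\Omega_0)\leq C\nu(\{t\})^p$.

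Now let $\delta$ be arbitrary, let $E\subset(I\setminus\A)\times\Omega_0$ be compact, and let $E_h$ be its open $h$-neighbourhood in $I\times\Omega_0$. For $j\in\mathbb Z$ let $J_j=[(j-1)h,(j+1)h]$, and let $U_j$ be the part of $E_h$ lying over the interior of $J_j$. Summing \eqref{e:key} over the nonempty sets $U_j$, we get
$$
\sigma(E)\leq3p\,\lambda_\delta(\overline{E_h})+3C_\delta\,\nu(I)\max_{j\,:\,U_j\neq\emptyset}\nu(J_j)^{p-1}.
$$
The maximum tends to $0$ with $h$, because $p>1$ and $\nu$ has no atoms in the compact projection of $E$. We conclude that
\begin{equation}\label{e:diffuse}
\sigma'\leq C\delta|D_1w_1|+C_\delta\sum_{(i,j)\neq(1,1)}|D_jw_i| .
\end{equation}

{\sc Step 5. Choice of coordinates.} By \eqref{e:diffuse} we can write $\sigma'=f|Dw|$. Let $Dw=M|Dw|$ be the polar decomposition. A linear change of variables $x\mapsto Bx$ with $|\det B|=1$ preserves $H$ and replaces $M$ by $BMB^{-1}$. It changes the norms in \eqref{e:dec} by bounded factors, so it creates no new atoms of $\nu$. Thus \eqref{e:diffuse} holds in the new coordinates with the same constants. Using a countable dense set of matrices $B$, we find that at $|Dw|$-a.e.\ point
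$$
f\leq C\delta|\tilde M_{11}|+C_\delta\sum_{(i,j)\neq(1,1)}|\tilde M_{ij}|
$$
for all rational $\delta$ and all $\tilde M$ in the closure of the similarity class of $M$.

Alberti's theorem \cite{Alb} states that the polar of the singular part of the derivative of a $BV$ map has rank one. So $M$ has rank one a.e.\ with respect to $|D^sw(t,\cdot)|\otimes dt$. A matrix $M$ of rank one is similar to $(\tr M)\,e_1\otimes e_1$ if $\tr M\neq0$, and to arbitrarily small matrices otherwise. In both cases $\tilde M=(\tr M)\,e_1\otimes e_1$ is allowed, and letting $\delta\to0$ gives $f=0$. Hence $\sigma'\ll\Leb^{1+d}$.

Finally, for any matrix $B$ we may replace $(w,v_n)$ by $(w-Bx,v_n+Bx)$ without changing $\nu$. By \eqref{e:diffuse} with $\delta=1/2$, the Lebesgue density of $\sigma'$ is at most $C|\nabla w-B|$ a.e., where $\nabla w$ is the Lebesgue density of $Dw$. Letting $B$ range over the rational matrices, we get $\sigma'=0$.
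\end{proof}

\subsection{Structure of weakly continuous solutions}

We fix a density $\rho$ and use the word solution as in Section~\ref{ss:not}. Since $\rho$ itself may oscillate, strong continuity has to be measured relative to it.

\begin{definition}\label{d:strong}
A solution $\theta$ is \emph{strongly right continuous} at $t_0$ if $\theta_t^2\rho_t$ converges weakly to $\theta_{t_0}^2\rho_{t_0}$ as $t\downarrow t_0$. Strong left continuity and strong continuity are defined in the same way.
\end{definition}

By Lemma~\ref{l:cont}, these properties are linear in $\theta$. If $\rho$ is continuous in time with values in $L^1_\loc$, they mean exactly that $u=\theta\rho$ has the corresponding continuity in $L^1_\loc$. We shall often omit the word ``strongly''.

For $\beta:\R\to\R$ locally Lipschitz, $\phi\in C^1_c(I\times\R^d)$ and $s\leq t$ in $I$, set
$$
\D(s,t):=\int\beta(\theta_t)\phi_t\,d\rho_t-\int\beta(\theta_s)\phi_s\,d\rho_s-\int_s^t\!\!\int\beta(\theta_r)\big(\p_r\phi+b\cdot\nabla\phi\big)\,d\rho_r\,dr .
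$$
Test functions need not vanish at the endpoints of $I$. We call $\theta$ \emph{renormalized} if $\D$ always vanishes, and \emph{dissipative} if $\D\leq0$ whenever $\beta$ is convex and $\phi\geq0$. If $\theta$ is dissipative, we may take for $\phi$ nonincreasing functions of $|x-x_0|-L(t-r)$. This gives
\begin{equation}\label{e:cone}
\int_{B_R(x_0)}\beta(\theta_t)\,d\rho_t\leq\int_{B_{R+L(t-s)}(x_0)}\beta(\theta_s)\,d\rho_s\qquad\text{for all convex $\beta\geq0$.}
\end{equation}
In particular, the $L^2(\rho_t)$ and $L^\infty(\rho_t)$ norms of a dissipative solution do not increase, and its support spreads with speed at most $L$.

Our assumption on a cylinder $I\times B_R$, with $I$ compact, will be
\begin{equation}\label{e:H}
[b]_{I,B_R}<+\infty,\qquad\rho_t\leq H\Leb^d\ \text{ on $B_R$, for some $H$ and all $t\in I$.}
\end{equation}
Under this assumption, the renormalization property can fail only through jumps at countably many times, which do not depend on the solution.

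\begin{propos}\label{p:jump}
Let $I=[a,c]$, $R>0$ and $R'\geq R+2L(c-a)+2$. Assume \eqref{e:H} on $I\times B_{R'}$, and let $\kappa$ be given by Lemma~\ref{l:split} with $\Omega=B_{R'}$. Then, for every solution $\theta$ on $I$, every $\beta$ and every $\phi\in C_c^1(I\times B_R)$,
\begin{equation}\label{e:jump1}
|\D(s,t)|\leq C\kappa([s,t]).
\end{equation}
If $\beta$ is convex and $\phi\geq0$, then
\begin{equation}\label{e:jump2}
\D(s,t)\leq C\kappa\big(\{r\in[s,t[\,:\ \theta\text{ is not right continuous at }r\}\big).
\end{equation}
The constant depends only on $d,p,L,H,\beta$ and on upper bounds for $\|\phi\|_{C^1}$, $c-a$ and $\sup_{I\times B_{R'}}|\theta|$.
\end{propos}

\begin{proof}
Let $M>0$ bound $|\theta|$ on $I\times B_{R'}$, and let $\eta$ be the measure on labelled curves $(\gamma,\ell)$ given by Lemma~\ref{l:super}(i). Consider the conditional expectations with respect to $\eta$
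$$
\Theta_t:=\E[\ell\,|\,\gamma(t)],\qquad\Theta_{s,t}:=\E[\ell\,|\,\gamma(s),\gamma(t)].
$$
They are bounded by $M$, and $\Theta_t=\theta_t(\gamma(t))$ when $\gamma(t)\in B_R$.

Let $(\eta_x)$ be the disintegration of the law of $\gamma$ with respect to $\gamma(s)$. Let $\pi$ be the restriction of $\int\eta_x\otimes\eta_x\,d(\gamma(s)_\#\eta)(x)$ to the set $\{\gamma(t)\neq\tilde\gamma(t)\}$. Almost every pair splits at the last time in $[s,t]$ at which the two curves meet. By Lemma~\ref{l:split}, the total mass of $\pi$ is at most $C\kappa([s,t])$. On the other hand, $\Theta_s(\gamma)=\int\Theta_{s,t}(\tilde\gamma)\,d\eta_{\gamma(s)}(\tilde\gamma)$, and $\Theta_{s,t}$ depends only on the positions at the times $s$ and $t$. Hence
$$
|\Theta_{s,t}(\gamma)-\Theta_s(\gamma)|\leq2M\,\eta_{\gamma(s)}\big(\{\tilde\gamma:\ \tilde\gamma(t)\neq\gamma(t)\}\big),
$$
and so $\|\Theta_{s,t}-\Theta_s\|_{L^1(\eta)}\leq C\kappa([s,t])$. Conditioning on $\gamma(t)$ instead, and using the first meeting time in $[s,t]$, we get the same bound for $\Theta_{s,t}-\Theta_t$. Therefore
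$$
\|\Theta_t-\Theta_s\|_{L^1(\eta)}\leq C\kappa([s,t]).
$$
This implies \eqref{e:jump1}, because
$$
\D(s,t)=\int\big(\beta(\Theta_t)-\beta(\Theta_s)\big)\phi(t,\gamma(t))\,d\eta-\int_s^t\!\!\int\big(\beta(\Theta_r)-\beta(\Theta_s)\big)\frac{d}{dr}\phi(r,\gamma(r))\,d\eta\,dr .
$$

By \eqref{e:jump1}, the function $D(t):=\D(a,t)$ has bounded variation and satisfies $|D(t^-)-D(s^+)|\leq C\kappa(]s,t[)$ for $s<t$. Since $\kappa$ is purely atomic, $D$ is the sum of its jumps:
$$
\D(s,t)=\sum_{r\in]s,t]}\big(D(r)-D(r^-)\big)+\sum_{r\in[s,t[}\big(D(r^+)-D(r)\big).
$$
If $\beta$ is convex and $\phi\geq0$, the terms of the first sum are nonpositive by Lemma~\ref{l:cont}(i). Each term of the second sum is at most $C\kappa(\{r\})$, and by Lemma~\ref{l:cont}(ii) it vanishes if $\theta$ is right continuous at $r$. This proves \eqref{e:jump2}.
\end{proof}

\subsection{Well-posedness of strongly right continuous solutions}

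We can now prove the main result.

\begin{theorem}\label{t:main}
Let $b$ be a bounded vector field and $\rho$ a density. Assume that there is a closed, at most countable set $S\subset[0,+\infty[$ such that \eqref{e:H} holds for every compact interval $I\subset[0,+\infty[\,\setminus S$ and every $R>0$. Then:
\begin{enumerate}
\item[(i)] For every locally bounded Borel function $\bar\theta$ there is a unique solution $\theta$ on $[0,+\infty[$ with $\theta_0=\bar\theta$ which is strongly right continuous at every time.
\item[(ii)] This solution is dissipative, and it is strongly continuous outside a countable set of times independent of $\bar\theta$. Two such solutions satisfy
$$
\int_{B_R}(\theta^1_t-\theta^2_t)^+\,d\rho_t\leq\int_{B_{R+Lt}}(\bar\theta^1-\bar\theta^2)^+\,d\rho_0\qquad\text{for all $t,R>0$.}
$$
\item[(iii)] Assume in addition that, for all $t,R>0$, condition \eqref{e:H} holds on $[t-h,t]\times B_R$ for small $h>0$ and
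\begin{equation}\label{e:left}
\lim_{h\downarrow0}\,[b]_{[t-h,t],B_R}=0 .
\end{equation}
Then $\theta$ is strongly continuous at every time and renormalized.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a compact interval \emph{good} if each of its subintervals $[a,c]$ has the following two properties:
\begin{enumerate}
\item[(G1)] every solution on $[a,c]$ which is right continuous on $[a,c[$ is dissipative;
\item[(G2)] such a solution exists for every bounded, compactly supported datum at time $a$.
\end{enumerate}
By linearity and \eqref{e:cone}, the solution in (G2) is unique, bounded and compactly supported. It follows that the union of two adjacent good intervals is good.

{\sc Step 1. Intervals disjoint from $S$ are good.} Let $[a,c]$ be such an interval. Property (G1) follows from \eqref{e:jump2}. Let $\A$ be the countable set of the atoms of all the measures $\kappa$ given by Proposition~\ref{p:jump} for $R=1,2,\dots$ By \eqref{e:jump1}, \emph{every} solution on $[a,c]$ is continuous outside $\A$.

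To prove (G2), enumerate $(\A\cup\{a\})\setminus\{c\}$ as $t_0=a,t_1,t_2,\dots$ Define $\theta^m$ by restarting the construction of Lemma~\ref{l:super}(ii) at each of the times $t_0,\dots,t_m$, taken in increasing order, with the value reached at that time as the new datum. Then $\theta^m$ is a solution with the required datum, right continuous at $t_0,\dots,t_m$. If the enumeration is finite, we are done.

Otherwise, note that the functions $\theta^m$ are uniformly bounded and vanish outside a fixed ball. For $n>m$ we apply \eqref{e:jump2} to $\theta^n-\theta^m$, with $\beta(z)=z^2$ and with a fixed function $\phi=\phi(x)$ equal to $1$ near that ball. We obtain
$$
\sup_{t\in[a,c]}\int|\theta^n_t-\theta^m_t|^2\,d\rho_t\leq C\sum_{j>m}\kappa(\{t_j\}),
$$
which tends to $0$ as $m\to\infty$. So $\theta^m_t$ converges in $L^2(\rho_t)$, uniformly in $t$, and the limit is a solution. It is right continuous at every $t_j$ by Lemma~\ref{l:cont}(ii), and at the other points of $[a,c[$ because they do not belong to $\A$.

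{\sc Step 2. If all compact subintervals of $]a,c[$ are good, so is $[a,c]$.} Subintervals of $[a,c]$ inherit the assumption, so it suffices to check (G1) and (G2) for $[a,c]$. A solution as in (G1) satisfies $\D(s,t)\leq0$ for $a<s\leq t<c$. We can let $s\downarrow a$ by Lemma~\ref{l:cont}(ii), and $t\uparrow c$ by Lemma~\ref{l:cont}(i). This proves (G1).

Let $\bar\theta$ be a datum as in (G2), and let $\theta^*$ be the solution given by Lemma~\ref{l:super}(ii). For $s\in\,]a,c[$ define $\theta^s$ to be $\theta^*$ on $[a,s]$, and to be the right continuous solution with datum $\theta^*_s$ on $[s,c[$. These solutions are uniformly bounded, vanish outside a fixed ball, and satisfy $\int(\theta^s_t)^2d\rho_t\leq\int\bar\theta^2d\rho_a$. Let $\psi\in C^1_c(\R^d)$. Expanding the square and using the equations for $\rho$ and $\theta^s\rho$, we get
$$
\int|\theta_t^s-\psi|^2\,d\rho_t\leq\int|\bar\theta-\psi|^2\,d\rho_a+C_\psi(t-a),
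$$
with $C_\psi$ independent of $s$ and $t$. If $s'<s$, the difference $\theta^{s'}-\theta^s$ is dissipative on $[s,c[$. Hence
$$
\sup_{t\in[a,c[}\int|\theta^{s'}_t-\theta^s_t|^2\,d\rho_t=\sup_{t\in[a,s]}\int|\theta^{s'}_t-\theta^s_t|^2\,d\rho_t\leq4\int|\bar\theta-\psi|^2\,d\rho_a+4C_\psi(s-a).
$$
As $\psi$ is arbitrary, $\theta^s_t$ converges in $L^2(\rho_t)$ when $s\downarrow a$, uniformly in $t$. The limit $\theta$ is a solution on $[a,c[$, and it is right continuous by Lemma~\ref{l:cont}(ii). The functions $t\mapsto\int\psi\theta_t\,d\rho_t$ are Lipschitz, so $\theta_t\rho_t$ has a weak limit as $t\uparrow c$, dominated by a multiple of $\rho_c$. This extends $\theta$ to $[a,c]$ and proves (G2).

{\sc Step 3. Proof of (i) and (ii).} Let $S'$ be the set of times which have no good neighbourhood in $[0,+\infty[$. It is closed, and it is contained in $S$ by Step 1. By compactness, every compact interval disjoint from $S'$ is good. Step 2 then shows that $S'$ has no isolated points. A countable closed set without isolated points is empty, so all compact intervals are good.

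Every right continuous solution is therefore dissipative. Applying \eqref{e:cone} to a difference of solutions gives uniqueness and the inequality in (ii). For existence, we cut $\bar\theta$ along a grid of unit cubes and add the corresponding solutions, as in \cite{ACFS}. The sum is locally finite by \eqref{e:cone}. Finally, the discontinuity times lie in the union of $S$ and of the sets $\A$ of Step 1, taken over countably many intervals whose interiors cover $]0,+\infty[\,\setminus S$.

{\sc Step 4. Proof of (iii).} Fix $t>0$ and $\phi\in C^1_c(B_R)$, and let $\beta(z)=z^2$ and $R'=R+2L+2$. We apply \eqref{e:jump1} on $I=[t-h,t]$, together with the bound on $\kappa(I)$ in Lemma~\ref{l:split}. For small $h$ this gives
$$
|\D(t-h,t)|\leq C\,[b]_{[t-h,t],B_{R'}}^p ,
$$
with $C$ independent of $h$. By \eqref{e:left}, $\theta$ is left continuous at $t$. The assumptions used in Steps 1--3 are invariant under reversal of time on any interval $[0,T]$. Hence the reversed solution, which is right continuous, is dissipative too. Thus $\D=0$ for convex $\beta$, and by linearity and uniform approximation for every $\beta$.
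\end{proof}

Let us state the result in terms of \eqref{e:cauchy}. Following \cite{ACFS}, we call $b$ \emph{locally strongly nearly incompressible} if it has a density $\rho\in C^0([0,+\infty[;L^1_\loc(\R^d))$ such that $\rho$ and $1/\rho$ belong to $L^\infty_\loc([0,+\infty[\times\R^d)$. Divergence free fields are examples, with $\rho\equiv1$.

\begin{corol}\label{c:u}
Let $b$ be bounded and locally strongly nearly incompressible, and let $S$ be closed and at most countable. Assume that $b$ has a decomposition \eqref{e:sum} on every cylinder $I\times B_R$ with $I$ compact and disjoint from $S$. Then, for every $\bar u\in L^\infty_\loc(\R^d)$, problem \eqref{e:cauchy} has a unique locally bounded solution whose weakly continuous representative is right continuous with values in $L^1_\loc(\R^d)$.

If $S\subset\{0\}$ and each of the decompositions satisfies a bound of the form \eqref{e:layers}, then this solution belongs to $C^0([0,+\infty[;L^1_\loc(\R^d))$.
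\end{corol}

\begin{proof}
Set $\theta=u/\rho$. The first statement follows from Theorem~\ref{t:main}, Remark~\ref{r:K} and Lemma~\ref{l:cont}(iii). For the second, let $g_i(s)=c_i(s-t_i)^{-1}\one_{\{s>t_i\}}$ and $I=[t-h,t]$ with $h\leq1$. For $\Lambda\geq1$,
$$
\int_I\min\{g_i,\Lambda\}\,ds\leq c_i\big(1+|\log c_i|+\log\Lambda\big).
$$
Moreover $g_i$ is bounded on $I$ unless $t_i\in[t-h,t[$. By subadditivity of $\min\{\cdot,\Lambda\}$ and dominated convergence,
$$
\K_I\Big(\sum_ig_i\Big)\leq\sum_{i\,:\,t_i\in[t-h,t[}c_i .
$$
The right hand side tends to $0$ with $h$, so \eqref{e:left} holds.
\end{proof}

With $S=\{0\}$ and $v=0$, Corollary~\ref{c:u} contains Theorems 2.7 and 2.8 of \cite{ACFS}.

\section{Examples of nonuniqueness}\label{s:ex}

In this section $d\geq2$ and all vector fields are divergence free. We write $\nabla^\perp\Psi=(-\p_2\Psi,\p_1\Psi,0,\dots,0)$ and $Q_\emptyset=\,]0,2\pi[^d$.

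\subsection{A Lipschitz analogue of Depauw's vector field}

We need a field with gradient of order $1/s$ whose trajectories branch at $s=0$. Such fields can be obtained from the mixers of Alberti, Crippa and Mazzucato \cite{ACM}. Since we also need a bound on the stream function, we give a direct construction. It uses the random alternating shears of Pierrehumbert \cite{Pie} and a negative moment of the distance between two trajectories, as in \cite{BCG}.

\begin{lemma}\label{l:model}
There is a function $\Psi$ on $]0,1]\times\R^d$, smooth and periodic in $x$ and piecewise constant in $s$, such that
\begin{equation}\label{e:Psi}
|\nabla^j\Psi(s,x)|\leq Cs^{1-j},\qquad j=0,1,2,
\end{equation}
and such that the following holds. Let $X(s,y)$ be the flow of $\nabla^\perp\Psi$ with $X(1,y)=y$, and let $Z(y)=X(0,y):=\lim_{s\downarrow0}X(s,y)$. Then $Z_\#\Leb^d=\Leb^d$, and there is a bounded periodic function $f$, not a.e.\ zero on $Z^{-1}(Q_\emptyset)$, with $Z_\#(f\Leb^d)=0$.
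\end{lemma}

\begin{proof}
It suffices to treat $d=2$, since further coordinates can be left at rest. In this proof $|\cdot|$ is the maximum norm. Let $A\geq2$, and let $\alpha_k,\alpha_k'$, $k\geq0$, be independent phases, uniformly distributed in $[0,2\pi]$. On the first and on the second half of the interval $]2^{-k-1},2^{-k}]$ we set, respectively,
$$
\Psi=4A2^{-k}\cos(2^kx_2+\alpha_k),\qquad\Psi=-4A2^{-k}\cos(2^kx_1+\alpha_k').
$$
Then \eqref{e:Psi} holds. Let $Y_N$ be the flow map from $s=2^{-N}$ to $s=1$.

{\sc Step 1. Nearby trajectories separate.} Follow two trajectories which start from distinct given points at $s=2^{-N}$. For $k<N$, let $2^{-k}z$ and $2^{-k}z^*$ be their difference at $s=2^{-k-1}$ and at $s=2^{-k}$. Then
$$
z_1^*=z_1+2A\sin(z_2/2)\cos\vartheta,\qquad z_2^*=z_2+2A\sin(z_1^*/2)\cos\vartheta',
$$
where, conditionally on the phases of index larger than $k$, the angles $\vartheta,\vartheta'$ are independent and uniform. The sets $\{|q+\cos\vartheta|<\eps\}$ have measure at most $C\sqrt\eps$, uniformly in $q$. Hence there is an absolute constant $C_1$ such that
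$$
\E\,|q+q'\cos\vartheta|^{-1/4}\leq C_1\max\{|q|,|q'|\}^{-1/4}\qquad\text{for all $q,q'\in\R$.}
$$
If $|z|\leq(1+A)^{-1}$, then $|z_1^*|\leq1$. Since $|2\sin(q/2)|\geq|q|/2$ for $|q|\leq1$, the conditional expectations satisfy
$$
\E\,|z_2^*|^{-1/4}\leq C_1(A/2)^{-1/4}\,\E\,|z_1^*|^{-1/4}\leq C_1^2(A/2)^{-1/4}|z|^{-1/4}.
$$
We fix $A$ so that $C_1^2(A/2)^{-1/4}\leq1/2$. If instead $|z|\geq(1+A)^{-1}$, then $|z^*|\geq(1+A)^{-3}$, because each shear has a $(1+A)$-Lipschitz inverse. In both cases
$$
\E\,|z^*|^{-1/4}\leq\tfrac12|z|^{-1/4}+(1+A)^{3/4}.
$$
At the next stage $z$ is replaced by $z^*/2$. As $2^{1/4}/2<1$, iteration shows that $\E\,|Y_N(x+2^{-N}e_1)-Y_N(x)|^{-1/4}$ is bounded uniformly in $x$ and $N$. By Fatou's lemma we can fix the phases so that
\begin{equation}\label{e:sep}
\liminf_{N\to\infty}\int_{\T^2}|Y_N(x+2^{-N}e_1)-Y_N(x)|^{-1/4}\,dx<+\infty,\qquad\T^2=\R^2/(2\pi\mathbb Z)^2 .
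\end{equation}

{\sc Step 2. Construction of $f$.} The measure preserving maps $Z_N=Y_N^{-1}$ converge uniformly to $Z$. So $Z$ preserves the measure, and the unitary operators $U_Ng=g\circ Z_N$ on $L^2(\T^2)$ converge strongly to the isometry $Ug=g\circ Z$.

Suppose that $U$ is onto. Then $U_N^{-1}\to U^{-1}$ strongly, and $Y_N-{\rm id}=U_N^{-1}({\rm id}-Z_N)$ converges in $L^2(\T^2)$. Consequently $Y_N(\cdot+2^{-N}e_1)-Y_N\to0$ in $L^2(\T^2)$, which contradicts \eqref{e:sep}. The range of $U$ is thus a proper closed subspace, and it misses some bounded function $g$. The periodic extension of $f:=g-\E[g\,|\,Z]$, with the conditional expectation taken on $\T^2$, has the required properties.
\end{proof}

\begin{remark}\label{r:left}
The function $u(s,\cdot)=X(s,\cdot)_\#f$ is a bounded solution for the field $\nabla^\perp\Psi$, with zero initial datum and constant nonzero $L^2$ norm on a period for $s>0$. So right continuity cannot be dropped from Theorem~\ref{t:main}(i), even if $S=\emptyset$. Reversing time, we get a field with Lipschitz constant $C/(1-t)$ for which the solution with datum $f$ is not left continuous at $t=1$. So right continuity cannot be replaced by continuity either.
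\end{remark}

\subsection{Spreading the singularity over a Cantor set of times}

We now run this field with a different clock in each region of space, so that only a null set of trajectories branches at any given time.

Let $\omega$ denote a finite word in the letters $0,1$, and $|\omega|$ its length. Given $\eps_0\in\,]0,1[$, a \emph{schedule} consists of:
\begin{itemize}
\item nondegenerate compact intervals $I_\omega,J_\omega\subset[0,+\infty[$ such that $I_{\omega0}$, $I_{\omega1}$, $J_\omega$ are contained in $I_\omega$, have disjoint interiors, and appear in this order;
\item a decreasing sequence of positive numbers $s_n\leq\eps_04^{-n}$, $n\geq0$;
\item nondecreasing maps $\sigma_\omega$ from $J_\omega$ onto $[s_{|\omega|+1},s_{|\omega|}]$, with a common Lipschitz constant.
\end{itemize}
The intervals $J_\omega$ then have pairwise disjoint interiors.

\begin{lemma}\label{l:tree}
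There are constants $\eps_0,C_*>0$ with the following property. For every schedule there is a bounded divergence free field $b$, smooth in $x$ and supported in $Q_\emptyset$ at each time, which vanishes for $t\notin\bigcup_\omega J_\omega$ and satisfies
\begin{equation}\label{e:tree}
\|\nabla b(t,\cdot)\|_{L^\infty}\leq C_*\frac{\dot\sigma_\omega(t)}{\sigma_\omega(t)},\qquad\|\nabla b(t,\cdot)\|_{L^1}\leq C_*2^{-|\omega|}\frac{\dot\sigma_\omega(t)}{\sigma_\omega(t)}
\end{equation}
for a.e.\ $t\in J_\omega$, and for which \eqref{e:cauchy} with $\bar u=0$ has a nonzero bounded solution $u\in C^0([0,+\infty[;L^1(\R^d))$.
\end{lemma}

\begin{proof}
{\sc Step 1. The vector field.} Define open boxes $Q_\omega$ recursively, by cutting $Q_\omega$ into halves $Q_{\omega0}$, $Q_{\omega1}$ with a hyperplane orthogonal to $e_1$. For $|\omega|=n$, choose $\chi_\omega\in C_c^\infty(Q_\omega)$ equal to $1$ at distance more than $s_n$ from $\p Q_\omega$, with $|\nabla^j\chi_\omega|\leq Cs_n^{-j}$ for $j\leq2$. Set
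$$
b(t,x):=\dot\sigma_\omega(t)\,\nabla^\perp\big(\chi_\omega\Psi(\sigma_\omega(t),\cdot)\big)(x)\qquad\text{for a.e.\ $t\in J_\omega$,}
$$
and $b=0$ at the other times. Since $\sigma_\omega\leq s_n$, \eqref{e:Psi} gives $|b|\leq C\dot\sigma_\omega$ and \eqref{e:tree}.

Let $L_0=\sup|\nabla\Psi|$. Let $E$ be the set of points $z$ which, for every $n$, lie in a box $Q_{\omega_n(z)}$ with $|\omega_n(z)|=n$, at distance more than $(L_0+1)s_n$ from its boundary. We have
$$
\Leb^d(Q_\emptyset\setminus E)\leq C\sum_n2^ns_n\leq C\eps_0 .
$$
Since $Z$ preserves the measure, we can fix $\eps_0$, independently of the schedule, so that $f$ is not a.e.\ zero on $Y:=Z^{-1}(E)$.

{\sc Step 2. The trajectories.} For $z\in E$, writing $\omega_n=\omega_n(z)$, define
$$
\sigma(t,z):=\sum_n\int_{J_{\omega_n}\cap[0,t]}\dot\sigma_{\omega_n}(r)\,dr,\qquad\tau(z):=\inf_n\min J_{\omega_n}.
$$
Since $J_{\omega_{n+1}}$ precedes $J_{\omega_n}$, the clock $\sigma(\cdot,z)$ coincides with $\sigma_{\omega_n}$ on $J_{\omega_n}$. It is positive exactly for $t>\tau(z)$, and it is at most $s_{n+1}$ for $t\leq\min J_{\omega_n}$. For $y\in Y$ and $z=Z(y)$, put $\Gamma_t(y):=X(\sigma(t,z),y)$. Then $|\Gamma_t(y)-z|\leq L_0\sigma(t,z)$, and so
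\begin{equation}\label{e:inbox}
\sigma(t,z)\leq s_n\quad\Longrightarrow\quad\Gamma_t(y)\in Q_{\omega_n}\ \text{ and }\ \chi_{\omega_n}=1\text{ near }\Gamma_t(y).
\end{equation}

We claim that $t\mapsto\Gamma_t(y)$ is an integral curve of $b$. On the intervals $J_{\omega_n}$ this follows from \eqref{e:inbox}. At a.e.\ other time the curve has zero velocity, so we must check that $b(t,\Gamma_t(y))=0$ for a.e.\ $t\in J_\omega$ when $\omega$ is none of the words $\omega_n$. Let $\omega_m$ be the longest of these words which is a prefix of $\omega$. Then $J_\omega$ precedes $J_{\omega_m}$, so $\sigma(t,z)\leq s_{m+1}$. By \eqref{e:inbox}, $\Gamma_t(y)$ lies in $Q_{\omega_{m+1}}$, which is disjoint from $Q_\omega$. This proves the claim.

{\sc Step 3. The solution.} By Step 2, $u_t:=(\Gamma_t)_\#(f\one_Y\Leb^d)$ is a weakly continuous measure solution of the continuity equation, concentrated on $Q_\emptyset$. Let $Y_t:=\{y\in Y:\ \tau(Z(y))<t\}$. The set $Y\setminus Y_t$ is a preimage under $Z$, and $\Gamma_t=Z$ on it. Since $Z_\#(f\Leb^d)=0$, it gives no contribution to $u_t$. In particular $u_0=0$.

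For fixed $t$ the clock takes countably many values. Thus $Y_t$ is a countable union of sets, on each of which $\Gamma_t$ coincides with one of the measure preserving diffeomorphisms $X(s,\cdot)$, $s>0$. Moreover, points with different clock values have different images. Indeed, their sequences of words differ. If $\omega_m$ is the last common word, then $t<\min J_{\omega_m}$, because from that time on the two clocks agree. By \eqref{e:inbox}, the images lie in different halves of $Q_{\omega_m}$. So $\Gamma_t$ is injective and measure preserving on $Y_t$, and $u_t$ is a function with
$$
\|u_t\|_{L^\infty}\leq\|f\|_{L^\infty},\qquad\|u_t\|_{L^2}^2=\int_{Y_t}f^2\,dy .
$$
In particular $u_t\neq0$ for large $t$.

Different sequences of words give different values of $\tau$, since $\min J_{\omega0}<\min I_{\omega1}$. Each level set of $\tau$ is therefore contained in a hyperplane, and its preimage under $Z$ is negligible. Hence $\|u_t\|_{L^2}$ is continuous in $t$. Together with weak continuity, this gives strong continuity in $L^2$, and so in $L^1$.
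\end{proof}

\subsection{Optimality of the assumptions}

\begin{theorem}\label{t:sharp}
Let $d\geq2$. In each of the following cases there is a bounded, compactly supported, divergence free field $b$ with the stated property, for which \eqref{e:cauchy} with $\bar u=0$ has a nonzero bounded solution in $C^0([0,+\infty[;L^1(\R^d))$.
\begin{enumerate}
\item[(a)] Given an uncountable closed set $S\subset[0,+\infty[$, the function $\|\nabla b(t,\cdot)\|_{L^\infty}$ is locally bounded outside $S$.
\item[(b)] The function $\|\nabla b(t,\cdot)\|_{L^1}$ belongs to $L^{1,\infty}$.
\item[(c)] Given a measurable $g:\,]0,1[\,\to[0,+\infty[$ with $\K_{]0,1[}(g)=+\infty$, we have
$$
\Leb^1\big(\{t:\ \|\nabla b(t,\cdot)\|_{L^\infty}>\lambda\}\big)\leq\Leb^1(\{g>\lambda\})\qquad\text{for all $\lambda>0$.}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we choose a schedule and apply Lemma~\ref{l:tree}.

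{\sc Proof of (a).} The set $S$ contains a nonempty perfect set $S_0$. We choose recursively intervals $I_\omega$, of length at most $2^{-|\omega|}$, whose interiors meet $S_0$. Given $I_\omega$, its interior contains two points of $S_0$. We take for $I_{\omega0}$ and $I_{\omega1}$ small intervals around them, and for $J_\omega$ an interval further to the right. We then choose $s_n$ smaller than the lengths of all $J_\omega$ with $|\omega|=n$, and we take $\sigma_\omega$ affine, so that $\dot\sigma_\omega\leq1$. A compact set disjoint from $S$ meets only finitely many $J_\omega$, and \eqref{e:tree} gives the conclusion.

{\sc Proof of (b).} Let $I_\emptyset=[0,1]$, and let $I_{\omega0}$, $I_{\omega1}$, $J_\omega$ be the first quarter, the second quarter and the second half of $I_\omega$. Take $s_n=\eps_04^{-n}$ and $\sigma_\omega$ affine, so that $\dot\sigma_\omega=3\eps_0/2$. By \eqref{e:tree}, $\|\nabla b(t,\cdot)\|_{L^1}\leq6C_*2^n$ on the intervals $J_\omega$ with $|\omega|=n$. Their total length is $2^{-n-1}$, which gives the weak $L^1$ bound.

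{\sc Proof of (c).} We may assume that $g$ is nonincreasing. Let $G(\Lambda)=\int_0^1\min\{g,\Lambda\}$ and $c_*=C_*\log2$. Since $G(\Lambda)/\log\Lambda\to+\infty$, there are integers $1\leq k_0<k_1<\dots$ such that $s_n:=2^{-k_n}\leq\eps_04^{-n}$, $\sum_{k\geq k_0}k2^{-k/2}\leq1/2$, and
$$
c_*2^n\leq k,\qquad1+kc_*2^n\leq\tfrac12G(2^{k/2})\qquad\text{for all $k\geq k_n$.}
$$
Put $q_k:=c_*2^n$ for $k_n\leq k<k_{n+1}$. We claim that there are points $1=x_{k_0}>x_{k_0+1}>\dots$ such that
\begin{equation}\label{e:greedy}
x_{k+1}\geq2^{-k/2},\qquad\int_{x_{k+1}}^{x_k}\min\{g,2^k\}\,dt=q_k .
\end{equation}
Suppose that $x_{k_0},\dots,x_k$ have been found, and let $\Lambda=2^{k/2}$ and $k_0\leq j<k$. By monotonicity $t\min\{g(t),\Lambda\}\leq G(\Lambda)$, so $\min\{g,\Lambda\}\leq2^{j/2}G(\Lambda)$ on $[x_{j+1},x_j]$. The part of this interval where $g>2^j$ has measure at most $q_j2^{-j}\leq j2^{-j}$. Hence
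$$
\int_{x_{j+1}}^{x_j}\min\{g,\Lambda\}\,dt\leq q_j+j2^{-j/2}G(\Lambda).
$$
We sum over $j$, and note that the integral of $\min\{g,\Lambda\}$ over $]0,2^{-k/2}[$ is at most $1$. This gives
$$
\int_{2^{-k/2}}^{x_k}\min\{g,2^k\}\,dt\geq\int_{2^{-k/2}}^{x_k}\min\{g,\Lambda\}\,dt\geq\tfrac12G(\Lambda)-1-(k-1)q_k\geq q_k .
$$
So $x_{k+1}$ exists, and the claim is proved.

For $k_n\leq k<k_{n+1}$, use \eqref{e:greedy} to cut $[x_{k+1},x_k]$ into $2^n$ intervals $E_{k,\omega}$, $|\omega|=n$, on each of which $\min\{g,2^k\}$ has integral $c_*$. Let $J_\omega$ consist of translates of $E_{k,\omega}$, placed side by side in the order $k=k_{n+1}-1,\dots,k_n$. The lengths of all the $J_\omega$ add up to at most $1$. Give $I_\omega$ the total length of the intervals $J_{\omega'}$ such that $\omega$ is a prefix of $\omega'$, including $\omega'=\omega$. We can then place these intervals in $[0,1]$ so that $I_\omega$ is the union of $I_{\omega0}$, $I_{\omega1}$ and $J_\omega$, in this order.

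Let $\tilde g$ be obtained by moving $g$ along with the intervals $E_{k,\omega}$, and extending it by zero. Define $\sigma_\omega$ to start from $s_{n+1}$ and to satisfy
$$
\dot\sigma_\omega=C_*^{-1}\min\{\tilde g,2^k\}\,\sigma_\omega\qquad\text{on the translate of $E_{k,\omega}$.}
$$
On that interval $\sigma_\omega$ goes from $2^{-k-1}$ to $2^{-k}$. So $\sigma_\omega$ ends at $s_n$ and $\dot\sigma_\omega\leq1/C_*$, and we have a schedule. By \eqref{e:tree}, $\|\nabla b(t,\cdot)\|_{L^\infty}\leq\tilde g(t)$, and the distribution function of $\tilde g$ does not exceed that of $g$.
\end{proof}

\begin{corol}\label{c:iff}
Let $d\geq2$, $1<q\leq+\infty$, and let $g:\,]0,1[\,\to[0,+\infty[$ be measurable. The following are equivalent:
\begin{enumerate}
\item[(i)] $\K_{]0,1[}(g)<+\infty$;
\item[(ii)] bounded solutions of \eqref{e:cauchy} in $C^0([0,+\infty[;L^1_\loc(\R^d))$ are unique for every bounded divergence free field $b$ such that
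$$
\Leb^1\big(\{t:\ \|\nabla b(t,\cdot)\|_{L^q}>\lambda\}\big)\leq\Leb^1(\{g>\lambda\})\qquad\text{for all $\lambda>0$.}
$$
\end{enumerate}
\end{corol}

\begin{proof}
The integral in \eqref{e:K} equals $\int_0^\Lambda\Leb^1(\{g>\lambda\})\,d\lambda$, and $\K_I(cg)=c\,\K_I(g)$ for $c>0$. So (i) implies (ii) by Corollary~\ref{c:u}, with any finite $p\in\,]1,q]$. If (i) fails, apply Theorem~\ref{t:sharp}(c) to $(2\pi)^{-d}g$, and recall that the resulting field is supported in $Q_\emptyset$.
\end{proof}

\section{An application to the chromatography system}\label{s:chrom}

The motivation of \cite{ACFS} was the system
\begin{equation}\label{e:chrom}
\p_tu_i+\p_x\Big(\frac{u_i}{1+u_1+\dots+u_k}\Big)=0,\qquad i=1,\dots,k .
\end{equation}
By \cite[Section 4]{ACFS}, a bounded nonnegative solution is entropy admissible if and only if $\rho=u_1+\dots+u_k$ is an entropy solution of $\p_t\rho+\p_x(\rho/(1+\rho))=0$. Two well-posedness theorems are proved there, one for $\rho(0,\cdot)\in BV_\loc$ and one for $\rho(0,\cdot)$ locally bounded away from zero. Theorem~\ref{t:main} needs neither assumption. We record this only as an illustration, since results of this kind can also be reached by one-dimensional methods (see Panov \cite{Pan}).

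\begin{corol}
For all nonnegative data $\bar u_1,\dots,\bar u_k\in L^\infty(\R)$, system \eqref{e:chrom} has a unique bounded entropy admissible solution with nonnegative components in $C^0([0,+\infty[;L^1_\loc(\R;\R^k))$.
\end{corol}

\begin{proof}
The sum $\rho$ must be the Kru\v{z}kov solution with datum $\sum_i\bar u_i$. It is bounded, nonnegative and continuous with values in $L^1_\loc$. The flux is uniformly concave on the range of $\rho$, so Ole\u{\i}nik's estimate gives $\rho\in L^\infty_\loc(]0,+\infty[;BV_\loc(\R))$; see \cite[Appendix A]{ACFS} for these facts. All parts of Theorem~\ref{t:main} apply to $b=1/(1+\rho)$ with $S=\{0\}$. By Lemma~\ref{l:cont}(iii), the components must be $u_i=\theta^i\rho$, where $\theta^i$ is the strongly continuous solution with datum $\bar u_i/\sum_j\bar u_j$. Conversely, these functions satisfy $\theta^i\geq0$ by Theorem~\ref{t:main}(ii) and $\sum_i\theta^i=1$ by uniqueness, so they define a solution of \eqref{e:chrom}.
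\end{proof}

\appendix
\section{Solutions relative to a density}

Here $b$ is any bounded Borel vector field and $\rho$ is any density.

\begin{lemma}\label{l:cont}
Let $\theta$ be a solution.
\begin{enumerate}
\item[(i)] If $\beta$ is convex and $0\leq\phi\in C_c(\R^d)$, then $t\mapsto\int\beta(\theta_t)\phi\,d\rho_t$ is lower semicontinuous.
\item[(ii)] The solution $\theta$ is right continuous at $t_0$ if and only if
\begin{equation}\label{e:crit}
\inf_{\psi\in C(\R^d)}\limsup_{t\downarrow t_0}\int|\theta_t-\psi|^2\phi\,d\rho_t=0\qquad\text{for all $0\leq\phi\in C_c(\R^d)$.}
\end{equation}
In this case $\beta(\theta_t)\rho_t$ is weakly right continuous at $t_0$ for every locally Lipschitz $\beta$. Right continuity at $t_0$ is preserved by linear combinations, by locally finite sums, and by limits in $L^2(\rho_t)$ which are uniform in $t$.
\item[(iii)] If $\rho_t\to\rho_{t_0}$ in $L^1_\loc$ as $t\downarrow t_0$, then $\theta$ is right continuous at $t_0$ if and only if $\theta_t\rho_t\to\theta_{t_0}\rho_{t_0}$ in $L^1_\loc$.
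\end{enumerate}
The same statements hold from the left.
\end{lemma}

\begin{proof}
For smooth convex $\beta$, the integral in (i) is the supremum over $\psi\in C(\R^d)$ of the continuous functions
$$
t\mapsto\int\big[\beta(\psi)+\beta'(\psi)(\theta_t-\psi)\big]\phi\,d\rho_t .
$$
The general case follows by uniform approximation.

The function $t\mapsto\int(|\theta_t-\psi|^2-\theta_t^2)\phi\,d\rho_t$ is continuous. If $\theta$ is right continuous at $t_0$, the upper limit in \eqref{e:crit} therefore equals $\int|\theta_{t_0}-\psi|^2\phi\,d\rho_{t_0}$, whose infimum is $0$. Conversely, assume \eqref{e:crit}. By truncation we may restrict to functions $\psi$ bounded by a local bound for $|\theta|$. By (i), the integral at $t_0$ does not exceed the upper limit. So, for suitable $\psi$, the integral $\int\beta(\theta_t)\phi\,d\rho_t$ is as close as we wish to the continuous function $\int\beta(\psi)\phi\,d\rho_t$, for all $t\geq t_0$ near $t_0$. This gives weak right continuity of $\beta(\theta_t)\rho_t$, in particular for $\beta(z)=z^2$. The stability properties follow from \eqref{e:crit} and the triangle inequality.

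In (iii), $\psi\rho_t\to\psi\rho_{t_0}$ in $L^1_\loc$ for every continuous $\psi$. Hence $\theta_t\rho_t$ converges in $L^1_\loc$ if and only if \eqref{e:crit} holds with exponent $1$ in place of $2$. The two exponents give the same condition, since $\theta$ is locally bounded and $\psi$ can be truncated.
\end{proof}

The next lemma localizes the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}, which we use in the following form. A nonnegative, compactly supported distributional solution of $\p_t\mu+\div(b\mu)=0$ on $[a,c]$ has a weakly continuous representative, and this representative equals $\gamma(t)_\#\eta$ for a finite measure $\eta$ on integral curves.

\begin{lemma}\label{l:super}
Let $I=[a,c]$.
\begin{enumerate}
\item[(i)] Let $R'\geq R+2L(c-a)+2$ and $M>0$, and let $\theta$ be a solution on $I$ with $|\theta|\leq M$ on $I\times B_{R'}$. There is a finite measure $\eta$ on pairs $(\gamma,\ell)$, where $\gamma$ is an integral curve contained in $\overline B_{R'-2}$ and $|\ell|\leq M$, such that for every $t\in I$ we have $\gamma(t)_\#\eta\leq\rho_t$ and
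$$
\gamma(t)_\#\eta=\rho_t,\qquad\gamma(t)_\#(\ell\eta)=\theta_t\rho_t\qquad\text{on $B_R$.}
$$
\item[(ii)] Let $\bar\theta$ be a bounded Borel function vanishing outside a compact set $E$. There is a solution $\theta$ on $I$ with $\theta_a=\bar\theta$, right continuous at $a$, such that $|\theta|\leq\sup|\bar\theta|$, $\theta_t=0$ outside $E+\overline B_{L(t-a)}$, and $\int\theta_t^2\,d\rho_t\leq\int\bar\theta^2\,d\rho_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measures $\mu^\pm=\frac12(1\pm\theta/M)\rho$ solve the continuity equation and are nonnegative in $I\times B_{R'}$. Let $\mu$ be one of them. We cut it off by a regularization like the one in \cite[Theorem 2.5]{ACFS}. With a mollifier $\zeta_\eps$ in space, supported in $B_1$, set on $I\times B_{R'-1}$
$$
\mu^\eps=\mu*\zeta_\eps+\eps,\qquad b^\eps=\frac{(b\mu)*\zeta_\eps}{\mu^\eps}.
$$
Then $|b^\eps|\leq L$ and $\p_t\mu^\eps+\div(b^\eps\mu^\eps)=0$. Let $\lambda^\eps$ be the characteristic function of $B_{R+L(c-a)}$, transported from time $a$ by the flow of $b^\eps$. It equals $1$ on $I\times B_R$ and $0$ outside $I\times\overline B_{R'-2}$, and
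$$
\p_t(\lambda^\eps\mu^\eps)+\div\big(\lambda^\eps\,(b\mu)*\zeta_\eps\big)=0 .
$$
Since $\mu$ and $b\mu$ are locally summable functions of $(t,x)$, their mollifications converge in $L^1_\loc$. If $\lambda$ is a weak-$*$ limit point of $\lambda^\eps$, then $\lambda\mu$ is a nonnegative compactly supported solution of the continuity equation. At every time its weakly continuous representative is at most $\mu_t$ on $B_{R'}$ and equal to $\mu_t$ on $B_R$. Let $\eta^\pm$ be the measures given by the superposition principle for the two choices of sign, and take $\eta=\eta^+\otimes\delta_M+\eta^-\otimes\delta_{-M}$.

(ii) Apply (i) to the constant solution $1$, with $B_R\supset E+\overline B_{L(c-a)}$, and define
$$
\theta_t\rho_t:=\gamma(t)_\#\big(\bar\theta(\gamma(a))\,\eta\big).
$$
This is a solution with the required datum, bound and support. For continuous $\phi\geq0$, Jensen's inequality gives
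$$
\int\theta_t^2\phi\,d\rho_t\leq\int\bar\theta(\gamma(a))^2\phi(\gamma(t))\,d\eta .
$$
The choice $\phi=1$ gives the $L^2$ bound. As $t\downarrow a$, the right hand side tends to $\int\bar\theta^2\phi\,d\rho_a$, and right continuity at $a$ follows from Lemma~\ref{l:cont}(i).
\end{proof}

\end{document}
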